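\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\rd}{\partial}
\newcommand{\bst}{\boldsymbol{t}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title{Confluent Fay identities and special Hirota equations of integrable hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Differential Fay identities depend on two spectral parameters, and are known to encode the whole auxiliary linear problem of an integrable hierarchy. We show that the two parameters can be set equal, at the cost of an explicit gauge factor. For the KP hierarchy only one Hirota equation is then left in each weight. The solutions of these equations are exactly the tau functions multiplied by $e^g$, where $g$ is independent of $t_1$ and solves a linear system with constant coefficients. No genericity condition is needed. The same result is proven for the dispersionless KP, BKP and DKP hierarchies. We also show that the first of the two differential Fay identities of the DKP hierarchy implies the whole hierarchy, apart from an explicit degenerate case.
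\end{abstract}

\section{Introduction}

The bilinear form
\[
 (D_1^4+3D_2^2-4D_1D_3)\tau\cdot\tau=0
\]
of the KP equation is the first member of the series
\begin{equation}
 \bigl(D_1D_n-2h_{n+1}(\tilde D)\bigr)\tau\cdot\tau=0,\qquad n=3,4,\ldots.
 \label{special}
\end{equation}
Here $\tilde D=(D_1,D_2/2,D_3/3,\ldots)$, and the $h_n$ are defined by $\sum h_n(\bst)z^n=e^{\xi(\bst,z)}$, $\xi(\bst,z)=\sum t_nz^n$. These ``special Hirota equations'' are a very small part of the KP hierarchy, with one equation in each weight. They have the dispersionless limit
\begin{equation}
 \rd_1\rd_nF=h_{n+1}(Z_1,Z_2,\ldots),\qquad Z_n=\sum_{j+k=n}\frac{\rd_j\rd_kF}{jk},
 \label{dspecial}
\end{equation}
which was studied by Carroll and Kodama \cite{CK}. Adler, Shiota and van Moerbeke \cite{ASvM} considered a similar series for the DKP hierarchy (the Pfaff lattice).

A larger part of the hierarchy is contained in the differential Fay identity of Adler and van Moerbeke \cite{AvM}. It depends on two parameters $\la,\mu$, and gives $\lfloor w/2\rfloor-1$ equations in weight $w$. Takasaki and Takebe \cite{TT} proved that it is equivalent to the KP hierarchy. Takasaki \cite{T} explained this by showing that such identities generate all auxiliary linear equations, in the KP, Toda, BKP and DKP cases alike. Teo \cite{Teo06,Teo11} treated the Toda and multi-component KP hierarchies. Shigyo \cite{Sh} gave direct proofs that the simplest addition formulae imply the KP, modified KP and BKP hierarchies. More recently, Savchenko and Zabrodin \cite{SZ} reduced dispersionless hierarchies of the Pfaff type to a single generating equation. All these characterizations keep at least two free spectral parameters.

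Equations (\ref{special}) and (\ref{dspecial}) are what remains of the Fay identity on the diagonal $\la=\mu$ \cite{CK,ASvM}. We call this restriction the confluent Fay identity. How much of the hierarchy does it remember? It cannot remember everything, since
\begin{equation}
 \tau=\exp(8t_2t_4-9t_3^2)
 \label{example}
\end{equation}
satisfies (\ref{special}) and is not a tau function. To our knowledge, the general solution has not been determined.

We answer this question in several cases. The answer is that (\ref{example}) illustrates the only possible failure. The solutions of (\ref{special}) are exactly the products $e^g\tau_0$, where $\tau_0$ is a tau function of the KP hierarchy and
\begin{equation}
 \rd_1g=0,\qquad D(\la)^2g=0,\qquad D(\la)=\sum_{n\ge1}\frac{\la^{-n}}{n}\rd_n.
 \label{gauge}
\end{equation}
In particular, every polynomial solution of (\ref{special}) is a tau function. Corresponding results hold for (\ref{dspecial}) and for the BKP and DKP hierarchies. The DKP hierarchy admits a second reduction, in which one of its two Fay identities is dropped.

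Section 2 treats the KP hierarchy and its dispersionless limit, and serves as a model for the rest. Section 3 applies the same method to the BKP hierarchy. Section 4 is concerned with the DKP hierarchy. The results are the statements (A)--(D) at the end of the respective derivations. Section 5 contains some remarks.

\section{KP hierarchy and confluent Fay identity}

\subsection{Fay-type identities}

Throughout, $\tau$ is a formal power series in $\bst=(t_1,t_2,\ldots)$ over $\mathbf C$ with $\tau(\boldsymbol 0)\ne0$. A holomorphic function is expanded at a point where it does not vanish. We write $x=t_1$, $\rd=\rd_1$, $F=\log\tau$ and
\[
 T_\la=e^{D(\la)},\qquad \Delta_\la=T_\la-1 .
\]
Thus $T_\la$ shifts $\bst$ by $[\la^{-1}]=(\la^{-1},\la^{-2}/2,\ldots)$. Greek subscripts on $\tau$ denote shifts, as in $\tau_{\la\mu}=T_\la T_\mu\tau$. On other functions they denote arguments. A prime is the derivative in the spectral parameter, and $\cyc$ is the sum over cyclic permutations of $\la,\mu,\nu$.

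Let
\begin{equation}
 \Phi_{\la\mu}=\frac{\tau_{\la\mu}\tau}{\tau_\la\tau_\mu}=e^{\Delta_\la\Delta_\mu F},\qquad
 p_\la=\la-\rd\Delta_\la F,\qquad
 K_{\la\mu}=\frac{p_\la-p_\mu}{\la-\mu}.
 \label{PhiK}
\end{equation}
The differential Fay identity reads $\Phi=K$. It holds if and only if $\tau$ is a tau function of the KP hierarchy \cite[Appendix B]{TT}.

The confluent identity is $\Phi_{\la\la}=p'_\la$. Applying $T_\la^{-1}$ turns it into
\begin{equation}
 \frac{\tau(\bst+[\la^{-1}])\tau(\bst-[\la^{-1}])}{\tau(\bst)^2}
 =1+\sum_{n\ge1}\la^{-n-1}\rd_1\rd_nF,
 \label{confluent}
\end{equation}
whose nontrivial coefficients are the equations (\ref{special}).

We assume (\ref{confluent}) from now on, and measure the failure of the full identity by
\[
 \ep_{\la\mu}=\log(\Phi_{\la\mu}/K_{\la\mu}),\qquad \eta=\rd\ep .
\]
The series $\ep$ is symmetric, and $\ep_{\la\la}=0$. Both $\Phi$ and $K$ are equal to $1+\mu^{-1}\rd\Delta_\la F+O(\mu^{-2})$, so
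\begin{equation}
 \ep_{\la\mu}=\sum_{i,j\ge2}\ep_{ij}\la^{-i}\mu^{-j}.
 \label{epsij}
\end{equation}
Our main task is to show that $\eta=0$.

\subsection{Compatibility of three shifts}

From (\ref{PhiK}) we have $\Delta_\nu p_\la=-\rd\log K_{\la\nu}-\eta_{\la\nu}$. Therefore
\[
 P:=T_\nu K_{\la\mu}=\hat K-[\eta],\qquad
 [\eta]:=\frac{\eta_{\la\nu}-\eta_{\mu\nu}}{\la-\mu},
\]
where
\[
 \frac{\hat K}{K_{\la\mu}}
 =1-\frac{\rd\log(K_{\la\nu}/K_{\mu\nu})}{p_\la-p_\mu}
 =1-\frac{\cyc(p_\mu-p_\nu)\rd p_\la}{(p_\la-p_\mu)(p_\la-p_\nu)(p_\mu-p_\nu)} .
\]
This ratio is symmetric in $\la,\mu,\nu$. So is $T_\nu\Phi_{\la\mu}/\Phi_{\la\mu}=\exp(\Delta_\la\Delta_\mu\Delta_\nu F)$. Putting $X=\log(P/\hat K)$, we find that
\begin{equation}
 \Delta_\nu\ep_{\la\mu}+X\quad\text{is symmetric in }\la,\mu,\nu,
 \label{sym}
\end{equation}
and that $e^X(P+[\eta])=P$. The last equation is the case $V=0$ of
\begin{equation}
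 PX+[\eta]\equiv V(\rd X+\eta_{\la\nu}+\eta_{\mu\nu})
 \quad\text{modulo multiples of $X^2$ and $X[\eta]$}.
 \label{lin}
\end{equation}
We keep the extra term because it occurs in the BKP hierarchy.

\subsection{Expansion along the diagonal}
\label{diag}

We use two filtrations. A term homogeneous of degree $-d$ in $\la,\mu,\nu$ is said to have \emph{degree} $d$, so that $\la^{-1}$ has degree $1$. Our series are sums of such terms with $d\ge0$. Each term is a rational function of $\la,\mu,\nu$, regular at $\la=\mu=\nu$, with coefficients depending on $\bst$. A series can therefore be re-expanded in
\[
 a=\la-\nu,\qquad b=\mu-\nu,
\]
with coefficients in the integral domain $\mathbf C[[\bst]][[\nu^{-1}]]$. Its \emph{order} is its order of vanishing in $a,b$. We denote its part of order $k$ by a subscript $k$, except that for $P$ we write $P=P_0+P_1\cdot(a+b)+\cdots$.

\begin{quote}
\textbf{Lemma.} \emph{Let $\ep$ be symmetric with $\ep_{\la\la}=0$, and let $\eta=\rd\ep$. Let $X$, $V$ and $P-1$ have positive degree, with $P$ symmetric in $\la,\mu$. Assume (\ref{sym}) and (\ref{lin}). If $\eta=0$, then $X=0$. If $\eta\ne0$, then $(4P_1-P_0')/P_0$ is independent of $x$.}
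\end{quote}

The proof uses only that $\Delta_\nu$ acts on the $\bst$-dependence and commutes with $\rd$. Since $\eta$ is symmetric and vanishes on the diagonal, its order is an even number $2n\ge2$, with $n=\infty$ if $\eta=0$. For finite $n$, symmetry also fixes the next coefficient:
\[
 \eta_{\la\nu}=\gamma a^{2n}+\tfrac12\gamma'a^{2n+1}+\cdots,\qquad
 [\eta]=\gamma S_{2n-1}+\tfrac12\gamma'S_{2n}+\cdots .
\]
Here $\gamma=\gamma(\nu)\neq0$ and $S_k=(a^{k+1}-b^{k+1})/(a-b)$.

\paragraph*{(i) Orders below $2n-1$.}
Suppose that $X$ has order $k<2n-1$. Then (\ref{lin}) gives $P_0X_k=V_0\rd X_k$, up to a multiple of $X_0^2$ if $k=0$. Since $P_0-1$, $V_0$ and $X_0$ have positive degree, the term of lowest degree in $X_k$ must vanish, which is absurd. Thus $X$ has order at least $2n-1$. In particular, $\eta=0$ implies $X=0$.

\paragraph*{(ii) Order $2n-1$.}
Let $\eta\ne0$. The operator $P_0-V_0\rd$ is invertible, and (\ref{lin}) gives
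\[
 X_{2n-1}=-cS_{2n-1},\qquad (P_0-V_0\rd)c=\gamma,\qquad c\ne0 .
\]
The leading form $f(a,b)$ of a symmetric series satisfies $f(a,b)=f(a-b,-b)$, by exchanging $\mu$ and $\nu$. In particular,
\begin{equation}
 f(1,1)=f(0,-1),\qquad f(1,-1)=f(2,1).
 \label{test}
\end{equation}
The form $S_{2n-1}$ violates the first condition, its two values being $2n$ and $-1$. Since $\Delta_\nu\ep_{\la\mu}$ has order at least $2$, (\ref{sym}) excludes $n=1$.

Now differentiate (\ref{sym}) by $x$. As $\Delta_\nu\eta_{\la\mu}$ has order at least $2n$, the same reasoning gives $\rd c=0$. Hence $\gamma=cP_0$.

\paragraph*{(iii) Order $2n$.}
The terms neglected in (\ref{lin}) have order at least $4n-2>2n$. Hence
\[
 (P_0-V_0\rd)X_{2n}=cP_1(a+b)S_{2n-1}-\tfrac12\gamma'S_{2n}+V_0\gamma(a^{2n}+b^{2n}).
\]
Since $(a+b)S_{2n-1}=2S_{2n}-a^{2n}-b^{2n}$, we obtain
\begin{equation}
 X_{2n}=y_1S_{2n}+y_2(a^{2n}+b^{2n}),\qquad
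 (P_0-V_0\rd)y_1=2cP_1-\tfrac12\gamma'.
 \label{y1}
\end{equation}
The $x$-derivative of (\ref{sym}) has no terms of order below $2n$. Its part of order $2n$ is $\rd X_{2n}$ plus a multiple of $(a-b)^{2n}$. Subtracting a multiple of the symmetric form $a^{2n}+b^{2n}+(a-b)^{2n}$, we obtain a symmetric form
\[
 f=(\rd y_1)S_{2n}+y\,(a-b)^{2n}.
\]
The two conditions (\ref{test}) give $y=2n\,\rd y_1$ and $y=2\,\rd y_1$. Since $n\ge2$, it follows that $\rd y_1=0$. Then (\ref{y1}) becomes
\[
 2y_1+c'=c\,\frac{4P_1-P_0'}{P_0}.
\]
Both $y_1$ and $c\ne0$ are independent of $x$. This proves the Lemma.

\subsection{Vanishing of $\eta$}
\label{vanish}

Suppose that $\eta\ne0$. For $P=T_\nu K_{\la\mu}$ we have $P_0=T_\nu p'_\nu$ and $2P_1=T_\nu p''_\nu$, so
\begin{equation}
 \frac{4P_1-P_0'}{P_0}=T_\nu^2\,\frac{d}{d\nu}\bigl(T_\nu^{-1}\log p'_\nu\bigr).
 \label{invariant}
\end{equation}
By the Lemma this is independent of $x$. Since $\log p'_\nu$ and $p_\nu-\nu$ have positive degree, we conclude that $\rd p_\nu=0$.

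It remains to exclude this degenerate case. Now $K$ is independent of $x$, so
\[
 \eta_{\la\mu}=\rd\Delta_\la\Delta_\mu F=-\Delta_\mu p_\la,\qquad
 \Delta_\mu^2p_\la=-\Delta_\la\eta_{\mu\mu}=0 .
\]
Consequently
\begin{equation}
 T_\mu p_\la=p_\la-\eta_{\la\mu},\qquad T_\mu^2p_\la=p_\la-2\eta_{\la\mu}.
 \label{arith}
\end{equation}
Applying $\Delta_\mu^2$ to the confluent identity $\Delta_\la^2F=\log p'_\la$ gives
\begin{equation}
 \Delta_\mu^2\Delta_\la^2F
 =\log\left(1-\frac{(\rd_\la\eta)^2}{(p'_\la-\rd_\la\eta)^2}\right).
 \label{four}
\end{equation}
The left hand side is symmetric in $\la,\mu$. The part $\zeta$ of $\eta$ of lowest degree therefore satisfies $(\rd_\la\zeta)^2=(\rd_\mu\zeta)^2$.

Let $\kappa\la^{-i}\mu^{-j}$ be the nonzero monomial of $\zeta$ with the smallest $i$, so that $i,j\ge1$. The coefficient of $\la^{-2i}$ is zero in $(\rd_\la\zeta)^2$, and is $\kappa^2j^2\mu^{-2j-2}$ in $(\rd_\mu\zeta)^2$. This contradiction shows that $\eta=0$.

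\subsection{Gauge factor}
\label{gaugesec}

We now know that $\ep$ is independent of $x$ and that $X=0$. Write $\Delta_\la=\sum q_j\la^{-j}$. By (\ref{sym}), $q_k\ep_{ij}$ is symmetric in $i,j,k$.

On functions of $t_2,t_3,\ldots$, the operator $q_1$ vanishes, and $q_j$ is $\rd_j/j$ plus a polynomial in $\rd_2,\ldots,\rd_{j-1}$. Thus $q_2,q_3,\ldots$ freely generate the ring of differential operators with constant coefficients. A formal series $g(t_2,t_3,\ldots)$ is therefore defined by prescribing $(Mg)(\boldsymbol 0)$ arbitrarily for all monomials $M$ in these generators. We prescribe $0$ for $M=1$ and $M=q_j$, and
\[
 (Mq_iq_jg)(\boldsymbol 0)=(M\ep_{ij})(\boldsymbol 0).
\]
By the symmetry of $q_k\ep_{ij}$, this value does not depend on which two factors are singled out. Hence $q_iq_jg=\ep_{ij}$, and (\ref{epsij}) gives $\ep=\Delta_\la\Delta_\mu g$.

Multiplying $\tau$ by $e^{-g}$ leaves $p$ unchanged and subtracts $\Delta_\la\Delta_\mu g$ from $\ep$. Thus $e^{-g}\tau$ satisfies the differential Fay identity. The condition $\ep_{\la\la}=0$ means $\Delta_\la^2g=0$. This is equivalent to $D(\la)^2g=0$, because $\Delta_\la$ is $D(\la)$ times an invertible operator. Conversely, any such factor preserves the confluent identity. We have reached the following result.

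\begin{quote}
\textbf{(A)} \emph{A series $\tau$ satisfies the special Hirota equations (\ref{special}) if and only if $\tau=e^g\tau_0$, where $\tau_0$ is a tau function of the KP hierarchy and $g$ satisfies (\ref{gauge}).}
\end{quote}

Three consequences are worth recording.

\paragraph*{(i) Polynomial solutions.}
Let $\tau$ be a polynomial solution, with leading coefficient $f(t_2,t_3,\ldots)$ in $x$. Since $\ep$ is independent of $x$, we may evaluate it as $x\to\infty$, and find $\ep=\Delta_\la\Delta_\mu\log f$. Hence $f(\bst+[\la^{-1}])f(\bst-[\la^{-1}])=f(\bst)^2$. Both factors are polynomials in $\la^{-1}$, so neither depends on $\la$. Thus $f$ is constant and $\ep=0$, so $\tau$ itself is a tau function.

\paragraph*{(ii) Number of gauge factors.}
The solution space of (\ref{gauge}) is dual to the quotient of $\mathbf C[y_2,y_3,\ldots]$ by the coefficients of $(\sum y_nz^n)^2$. Up to a shift of indices, this is the arc algebra of the double point. Its monomials without factors $y_n^2$ and $y_ny_{n+1}$ form a basis \cite{BMS}. By the second Rogers--Ramanujan identity, the solutions are counted by weight by
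\[
 \prod_{j\ge0}\frac1{(1-q^{5j+2})(1-q^{5j+3})}.
\]
The first nonlinear solution has weight $6$ and gives (\ref{example}).

\paragraph*{(iii) No equation can be omitted.}
Take $\tau=1+\exp(\sum k_nt_n)$ with $k_1=1$, and put $k(\la)=\sum k_n\la^{-n}/n$. Then (\ref{confluent}) becomes $2\cosh k(\la)=2+\sum k_n\la^{-n-1}$. For $n\ge3$, the $n$-th equation determines $k_n$ from its predecessors. One can thus satisfy all the equations but a prescribed one. The resulting $\ep_{\la\la}$ depends on $x$, so no factor independent of $x$ makes $\tau$ a tau function.

\subsection{Dispersionless Hirota equations}

In the dispersionless case, put $p_\la=\la-\rd D(\la)F$ and
\[
 \ep_{\la\mu}=D(\la)D(\mu)F-\log K_{\la\mu}.
\]
The equation $\ep=0$ is equivalent to the dispersionless KP hierarchy \cite{BMRWZ,Teo03}, while (\ref{dspecial}) says that $\ep_{\la\la}=0$.

We have $D(\nu)\log K_{\la\mu}=\hat K/K_{\la\mu}-1-[\eta]/K_{\la\mu}$. Therefore (\ref{sym}) and (\ref{lin}) hold with $D(\nu)$ in place of $\Delta_\nu$, and with $P=K_{\la\mu}$, $X=-[\eta]/P$, $V=0$.

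If $\eta\ne0$, the Lemma shows that $p''/p'$, and hence $p$, is independent of $x$. Then $D(\mu)p_\la=-\eta$ and $D(\mu)^2p_\la=0$, and (\ref{four}) is replaced by
\[
 D(\mu)^2D(\la)^2F=-(\rd_\la\eta/p'_\la)^2 .
\]
This leads to the same contradiction. The construction of $g$ applies with $q_j=\rd_j/j$.

\begin{quote}
\textbf{(A$'$)} \emph{A series $F$ satisfies the Carroll--Kodama equations (\ref{dspecial}) if and only if $F=F_0+g$, where $F_0$ solves the dispersionless KP hierarchy and $g$ satisfies (\ref{gauge}).}
\end{quote}

\section{BKP hierarchy and confluent Fay identity}

\subsection{Fay-type identities}

In this section there are only odd times. The sums in $\xi$ and $D(\la)$ run over odd $n$, and $T_\la=e^{2D(\la)}$, so that $T_{-\la}=T_\la^{-1}$. We define $\Phi,p,K$ by (\ref{PhiK}). Tau functions of the BKP hierarchy satisfy the differential Fay identity \cite[Section 4]{T}
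\begin{equation}
 (p_\la+p_\mu-\rd)\Phi_{\la\mu}=(\la+\mu)K_{\la\mu}.
 \label{BFay}
\end{equation}
Setting $\mu=\la$ and applying $T_\la^{-1}$, we find that the confluent identity amounts to
\begin{equation}
 \bigl(2h_{n+1}(2\tilde D)-D_1h_n(2\tilde D)-2D_1D_n\bigr)\tau\cdot\tau=0,\qquad n=5,7,\ldots,
 \label{Bspecial}
\end{equation}
with $\tilde D=(D_1,0,D_3/3,0,\ldots)$. The first of these is the BKP equation
\[
 (D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5)\tau\cdot\tau=0 .
\]

We assume (\ref{Bspecial}). Regarded as a linear equation for $\Phi$, (\ref{BFay}) can be solved degree by degree. It has a unique solution $\tilde\Phi$, which is a symmetric series in $\la^{-1}$, $\mu^{-1}$ and $(\la+\mu)^{-1}$. By the same uniqueness on the diagonal, $\tilde\Phi_{\la\la}=\Phi_{\la\la}$. Hence $\ep=\log(\Phi/\tilde\Phi)$ is symmetric and vanishes on the diagonal. We again put $\eta=\rd\ep$.

\subsection{Wave functions and Moutard transformation}

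We introduce
\[
 \psi_\la=e^{-\xi(\bst,\la)}\frac{\tau_\la}{\tau},\qquad
 W_{\la\mu}=\psi_\la\rd\psi_\mu-\psi_\mu\rd\psi_\la=(p_\la-p_\mu)\psi_\la\psi_\mu,
\]
and, with $\sigma_{\la\mu}=(\mu-\la)/(\mu+\la)$,
\[
 G_{\la\mu}=\sigma_{\la\mu}\Phi_{\la\mu}\psi_\la\psi_\mu,\qquad \Gamma=e^{-\ep}G .
\]
The equation defining $\tilde\Phi$ says that $\rd\Gamma=W$. Since $T_\nu$ multiplies $e^{-\xi(\bst,\la)}$ by $\sigma_{\la\nu}$, we have $T_\nu\psi_\la=G_{\la\nu}/\psi_\nu$. For the same reason, $\psi_\nu T_\nu G_{\la\mu}$ is alternating in $\la,\mu,\nu$.

We compare this shift with the Moutard transformation (see \cite{AN})
\[
 \hat\psi_\la=\frac{\Gamma_{\la\nu}}{\psi_\nu}=e^{-\ep_{\la\nu}}T_\nu\psi_\la,\qquad
 \hat\Gamma_{\la\mu}=\frac1{\psi_\nu}\cyc\psi_\nu\Gamma_{\la\mu}.
\]
Using $\cyc\psi_\nu W_{\la\mu}=0$ and $\rd(\psi_\la/\psi_\nu)=-W_{\la\nu}/\psi_\nu^2$, we get
\begin{equation}
 \rd\hat\Gamma_{\la\mu}=\frac{\Gamma_{\la\nu}W_{\mu\nu}-\Gamma_{\mu\nu}W_{\la\nu}}{\psi_\nu^2}=\hat W_{\la\mu},
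 \label{BMoutard}
\end{equation}
where $\hat W$ is the Wronskian of $\hat\psi_\la$ and $\hat\psi_\mu$.

The series $\cyc\sigma_{\la\mu}\tilde\Phi_{\la\mu}$ is alternating, and its part of degree zero is $\sigma_{\la\mu}\sigma_{\la\nu}\sigma_{\mu\nu}$. It is therefore this product times a series with leading term $1$, regular on the diagonal. We can thus define $X$ and $Y$, of positive degree, by
\[
 T_\nu\Gamma_{\la\mu}=e^Y\hat\Gamma_{\la\mu},\qquad Y=X+\ep_{\la\nu}+\ep_{\mu\nu}.
\]
The ratio $T_\nu G_{\la\mu}/\hat\Gamma_{\la\mu}=\exp(Y+T_\nu\ep_{\la\mu})$ is symmetric, which is (\ref{sym}).

Next substitute $\hat\Gamma=e^{-Y}T_\nu\Gamma$ into (\ref{BMoutard}), and divide by $(\la-\mu)T_\nu(\psi_\la\psi_\mu)$. The result is
\[
 e^X(P+[\eta])=P+V\rd Y,\qquad P=T_\nu K_{\la\mu},\qquad V=\frac{T_\nu\tilde\Phi_{\la\mu}}{\la+\mu}.
\]
This implies (\ref{lin}), so the Lemma applies.

Suppose that $\eta\ne0$. Formula (\ref{invariant}) is unchanged, and gives $\rd p=0$. Then $\tilde\Phi=(\la+\mu)K/(p_\la+p_\mu)$ is independent of $x$, and (\ref{arith}) follows as before. The confluent identity is now $\Delta_\la^2F=\log(\la p'_\la/p_\la)$. Hence
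\[
 \Delta_\mu^2\Delta_\la^2F
 =\log\left(1-\frac{(\rd_\la\eta)^2}{(p'_\la-\rd_\la\eta)^2}\right)
 -\log\left(1-\frac{\eta^2}{(p_\la-\eta)^2}\right).
\]
In the notation of Section \ref{vanish}, this gives
\[
 (\rd_\la\zeta)^2-\la^{-2}\zeta^2=(\rd_\mu\zeta)^2-\mu^{-2}\zeta^2 .
\]
The coefficient of $\la^{-2i}$ shows that $j=1$. By symmetry $1\le i\le j$, so $\zeta=\kappa\la^{-1}\mu^{-1}$. This contradicts $\eta_{\la\la}=0$. Thus $\eta=0$ and $X=0$.

\subsection{Gauge factor}

Since $\rd\ep=0$, the equation for $\tilde\Phi=e^{-\ep}\Phi$ can be written as
\[
 e^\ep=\frac{\Phi E}{K},\qquad E_{\la\mu}=1-\frac{\rd\log(\tau_{\la\mu}/\tau)}{\la+\mu}.
\]
The numerator in $E$ vanishes at $\mu=-\la$, so $\ep$ is a power series in $\la^{-1},\mu^{-1}$. The coefficients of $\mu^{-1}$ in $\Phi,E,K$ are $2,-1,1$ times $\rd\Delta_\la F$. Hence (\ref{epsij}) holds. Moreover, the operation $f_{\la\mu}\mapsto T_\mu f_{\la,-\mu}$ inverts $\Phi$ and exchanges $E$ and $K$. Therefore
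\begin{equation}
 \ep_{\la\mu}+T_\mu\ep_{\la,-\mu}=0 .
 \label{odd}
\end{equation}

On functions of $t_3,t_5,\ldots$, the operators $q_3,q_5,\ldots$ are free generators. The construction of Section \ref{gaugesec} gives $g(t_3,t_5,\ldots)$ with $q_iq_jg=\ep_{ij}$ for all odd $i,j$. The difference $\ep-\Delta_\la\Delta_\mu g$ also satisfies (\ref{odd}). Its part of lowest degree is thus odd in $\mu$, and by symmetry odd in $\la$. It vanishes by the choice of $g$. Hence $\ep=\Delta_\la\Delta_\mu g$.

For $e^{-g}\tau$ we then have $\ep=0$ and $X=0$, that is,
\[
 \psi_\nu T_\nu G_{\la\mu}=\cyc\psi_\nu G_{\la\mu}.
\]
This is the four-term addition formula, which Shigyo \cite[Section 4]{Sh} proved to be equivalent to the BKP hierarchy. The condition on $g$ and the converse follow as in the KP case.

\begin{quote}
\textbf{(B)} \emph{A series $\tau(t_1,t_3,\ldots)$ satisfies (\ref{Bspecial}) if and only if $\tau=e^g\tau_0$, where $\tau_0$ is a tau function of the BKP hierarchy and $g(t_3,t_5,\ldots)$ satisfies $D(\la)^2g=0$.}
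\end{quote}

\section{DKP hierarchy and confluent Fay identities}

\subsection{Bilinear equation and Fay-type identities}

We return to the notation of Section 2. The tau function $\tau(s,\bst)$ now depends on $s\in\mathbf Z$ as well, and we assume that $\tau(s,\boldsymbol 0)\neq0$ for all $s$. Superscripts $\pm$ denote the shifts $s\to s\pm1$. The DKP hierarchy is the bilinear equation
\begin{equation}
 \oint\frac{dz}{2\pi i}z^{2s'-2s-2}e^{\xi(\bst'-\bst,z)}
 \tau(s'-1,\bst'-[z^{-1}])\tau(s,\bst+[z^{-1}])
 +\bigl((s,\bst)\leftrightarrow(s',\bst')\bigr)=0 .
 \label{Dbil}
\end{equation}
It implies two differential Fay identities \cite[Section 5]{T}, the first of which is due to Adler, Horozov and van Moerbeke \cite{AHvM}:
\begin{gather}
 \Phi_{\la\mu}-\frac1{\la^2\mu^2}\frac{\tau^+_{\la\mu}\tau^-}{\tau_\la\tau_\mu}=K_{\la\mu},
 \label{D1}\\
 \frac{\la^2\tau_\mu\tau^-_\la-\mu^2\tau_\la\tau^-_\mu}{(\la-\mu)\tau_{\la\mu}\tau^-}
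 =\la+\mu-\rd\log\frac{\tau_{\la\mu}}{\tau^-}.
 \label{D2}
\end{gather}
Their confluent forms, shifted by $T_\la^{-1}$, generate the equations
\begin{gather}
 \bigl(D_1D_n-2h_{n+1}(\tilde D)\bigr)\tau\cdot\tau+2h_{n-3}(\tilde D)\tau^+\cdot\tau^-=0,
 \label{Ds1}\\
 \bigl(D_n-2h_n(\tilde D)+D_1h_{n-1}(\tilde D)\bigr)\tau\cdot\tau^-=0
 \label{Ds2}
\end{gather}
for $n=3,4,\ldots$. The first series is that of \cite{ASvM}.

\subsection{Wave functions and Moutard transformation}

We set
\begin{gather*}
 m=\frac{\tau}{\tau^-},\qquad v=\rd\log m,\qquad R=\frac{m^+}{m},\\
 \psi_\la=\la^{-2s}e^{-\xi(\bst,\la)}\frac{\tau_\la}{\tau},\qquad
 w_\la=\frac{\psi^-_\la}{\psi_\la}=\la^2-v\la+\cdots,\\
 G_{\la\mu}=(\la-\mu)m\Phi_{\la\mu}\psi_\la\psi_\mu,\qquad
 C_{\la\mu}=m(\psi_\la\psi^-_\mu-\psi^-_\la\psi_\mu).
\end{gather*}
As before, $W_{\la\mu}$ is the Wronskian of $\psi_\la$ and $\psi_\mu$. Then (\ref{D1}) and (\ref{D2}) take the form
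\begin{equation}
 G-G^+=mW,\qquad \rd G=C .
 \label{pot}
\end{equation}
We shall often use the following uniqueness property. An expression $(\la\mu)^{-2s}e^{-\xi(\bst,\la)-\xi(\bst,\mu)}f_s$ that is independent of $s$ must vanish, if the degree of $f_s$ is bounded below uniformly in $s$. Indeed, $f_s=(\la\mu)^{-2}f_{s+1}$.

The compatibility of (\ref{pot}) is governed by the identity
\begin{equation}
 \rd(mW_{\la\mu})-C_{\la\mu}+C^+_{\la\mu}=m\psi_\la\psi_\mu(U_\mu-U_\la),
 \label{closed}
\end{equation}
where
\[
 U_\la=\frac{\rd(m\rd\psi_\la)-m\psi^-_\la-m^+\psi^+_\la}{m\psi_\la}
 =p_\la^2-\rd p_\la-vp_\la-w_\la-\frac{R}{w^+_\la}.
\]
Thus (\ref{pot}) forces $U_\la$ to be independent of $\la$. This is a linear equation for $\psi$. It is the dispersive form of the elliptic curve found by Takasaki \cite{T}.

Since $T_\nu$ multiplies $e^{-\xi(\bst,\la)}$ by $1-\la/\nu$, the definitions give
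\begin{equation}
 T_\nu m=\frac{\nu^2m\psi_\nu}{\psi^-_\nu},\qquad
 T_\nu\psi_\la=-\frac{G_{\la\nu}}{\nu m\psi_\nu}.
 \label{shift}
\end{equation}
They also show that $\psi^-_\nu T_\nu G_{\la\mu}$ is alternating in $\la,\mu,\nu$.

Let $\Gamma$ be an antisymmetric solution of $\Gamma-\Gamma^+=mW$, and put $N=\rd\Gamma-C$. We define a transformation of the Moutard type by
\[
 \hat m=T_\nu m,\qquad
 \hat\psi_\la=-\frac{\Gamma_{\la\nu}}{\nu m\psi_\nu},\qquad
 \hat\Gamma_{\la\mu}=\frac1{\psi^-_\nu}\cyc\psi^-_\nu\Gamma_{\la\mu}.
\]
Let $\hat W,\hat C,\hat U$ be formed from $\hat m$ and $\hat\psi$. Since $\cyc\psi_\nu W_{\la\mu}=0$, we have
\begin{equation}
 \hat\Gamma^+_{\la\mu}=\frac1{\psi_\nu}\cyc\psi_\nu\Gamma_{\la\mu}.
 \label{hatplus}
\end{equation}
It follows that
\[
 \hat\Gamma-\hat\Gamma^+=\frac{\Gamma_{\la\nu}C_{\mu\nu}-\Gamma_{\mu\nu}C_{\la\nu}}{m\psi_\nu\psi^-_\nu},\qquad
 \hat m\hat W=\frac{\Gamma_{\la\nu}\rd\Gamma_{\mu\nu}-\Gamma_{\mu\nu}\rd\Gamma_{\la\nu}}{m\psi_\nu\psi^-_\nu}.
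\]
Therefore
\begin{equation}
 \hat m\hat W=\hat\Gamma-\hat\Gamma^++\frac{M}{m\psi_\nu\psi^-_\nu},\qquad
 M=\Gamma_{\la\nu}N_{\mu\nu}-\Gamma_{\mu\nu}N_{\la\nu}.
 \label{DMoutard}
\end{equation}
If $N=0$, we can also use $\cyc\psi^-_\nu C_{\la\mu}=0$ and $\Gamma^-=\Gamma+m^-W^-$ to get
\[
 \rd\hat\Gamma=\frac{\Gamma_{\la\nu}W^-_{\mu\nu}-\Gamma_{\mu\nu}W^-_{\la\nu}}{(\psi^-_\nu)^2}=\hat C .
\]
So the transformation preserves the pair of equations (\ref{pot}).

\subsection{Differential Fay identities and bilinear equation}
\label{tobil}

We shall need the fact that (\ref{D1}) and (\ref{D2}) together imply (\ref{Dbil}). The proof below adapts Shigyo's method \cite{Sh}. The Pfaffian formula in it was derived from (\ref{Dbil}) in \cite{ASvM}.

Take $\Gamma=G$. By (\ref{shift}) and (\ref{DMoutard}), both $T_\nu G$ and $\hat G$ solve $f-f^+=T_\nu(mW)$. Hence $T_\nu G=\hat G$. Apply $T_\rho$ to (\ref{hatplus}), and use this formula and (\ref{shift}). The terms containing $\psi^-$ cancel in the cyclic sum, leaving
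\begin{equation}
 T_\rho T_\nu G^+_{\la\mu}=\frac{\Pf(\la,\mu,\nu,\rho)}{G_{\nu\rho}}.
 \label{schur}
\end{equation}
Here $\Pf(\Lambda)$ is the Pfaffian of $(G_{\la_i\la_j})$ for a list $\Lambda=(\la_1,\ldots,\la_{2l})$.

Put $\delta(\Lambda)=\prod_{i<j}(\la_i-\la_j)$, $[\Lambda]=\sum[\la_i^{-1}]$ and
\[
 \Theta(\Lambda)=\delta(\Lambda)\prod_i\la_i^{-2(s+l-1)}e^{-\xi(\bst,\la_i)}\cdot
 \frac{\tau(s+l-1,\bst+[\Lambda])}{\tau(s-1,\bst)} .
\]
Then $\Theta(\emptyset)=1$ and $\Theta(\Lambda,\nu,\rho)=G_{\nu\rho}T_\nu T_\rho\Theta^+(\Lambda)$. The right hand side of (\ref{schur}) is an entry of the Schur complement of the $(\nu,\rho)$ block. Induction on $l$ therefore gives $\Theta(\Lambda)=\Pf(\Lambda)$.

Now fix $s,s'$, and form $\Theta$ at a base point $(s_0,\bst_0)$ with $s_0\le s,s'$. In (\ref{Dbil}) put $\bst'=\bst_0+[A]$ and $\bst=\bst_0+[B]$, where the lists $A=(a_i)$ and $B=(b_j)$ have $2(s'-s_0)+1$ and $2(s-s_0)+1$ entries. Term by term in the expansion of the tau functions, the integrands are rational and $O(z^{-2})$ at infinity. Their poles outside the contour are at the $a_i$ and the $b_j$, respectively. The sum of the residues is
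\[
 \sum_i(-1)^{i-1}\Theta(A\setminus a_i)\Theta(a_i,B)
 +\sum_j(-1)^{j-1}\Theta(B\setminus b_j)\Theta(b_j,A)
\]
multiplied by the common factor
\[
 \frac{\tau(s_0-1,\bst_0)^2}{\delta(A)\delta(B)}
 \prod_ia_i^{2s'-1}e^{\xi(\bst_0,a_i)}\prod_jb_j^{2s-1}e^{\xi(\bst_0,b_j)} .
\]
If we expand $\Pf(a_i,B)$ and $\Pf(b_j,A)$ along their first rows, the two sums cancel because $G$ is antisymmetric.

As $s_0\to-\infty$ the lists become arbitrarily long. Since power sums are algebraically independent, (\ref{Dbil}) holds for all $\bst$ and $\bst'$.

\subsection{Confluent identities}

Assume only (\ref{Ds1}) and (\ref{Ds2}). They say that the equations (\ref{pot}), divided by $\la-\mu$, hold at $\mu=\la$. By (\ref{closed}) we get $U'_\la=0$, so the right hand side of (\ref{closed}) vanishes for all $\la,\mu$. The series
\[
 \Gamma=\sum_{k\ge0}(mW)\big|_{s\to s+k}
\]
converges degree by degree, and then satisfies both equations (\ref{pot}).

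Define $\ep$ by $G=e^\ep\Gamma$. It is a symmetric power series, and uniqueness on the diagonal gives $\ep_{\la\la}=0$. Since $\Gamma/((\la-\mu)m\psi_\la\psi_\mu)=K+O(\la^{-2}\mu^{-2})$, (\ref{epsij}) holds as well. There are now two spatial variables, $x$ and $s$, and this makes the Lemma unnecessary. Put
\[
 \eta=\rd\ep_{\la\nu},\qquad \vartheta=\ep_{\la\nu}-\ep^-_{\la\nu},
\]
and denote the action of $T_\nu$ by a bar. We have $\hat\psi_\la=e^{-\ep_{\la\nu}}\bar\psi_\la$ and $\hat m=\bar m$, so that
\[
 \hat U_\la-\bar U_\la=(2\bar p_\la+\eta-\bar v)\eta-\rd\eta
 -\bar w_\la(e^\vartheta-1)-\frac{\bar R}{\bar w^+_\la}(e^{-\vartheta^+}-1).
\]
The left hand side is independent of $\la$, because the Moutard transformation preserves (\ref{pot}). The right hand side vanishes at $\la=\nu$. Hence both sides vanish identically.

Suppose that $\eta$ and $\vartheta$ are not both zero. Let $d$ be the lowest degree that occurs in $\eta$ or $\la\vartheta$ for any $s$. Since $\bar p_\la=\la+\cdots$ and $\bar w_\la=\la^2+\cdots$, the terms of degree $d-1$ give
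\[
 2\eta^{(d)}=\la\,\vartheta^{(d+1)},
\]
where superscripts indicate the degree. Both $\eta^{(d)}$ and $\vartheta^{(d+1)}$ are symmetric in $\la,\nu$, so both are zero. This is a contradiction. Thus $\ep$ is independent of $x$ and $s$.

Consequently $T_\nu\Gamma$ and $e^{\ep_{\la\nu}+\ep_{\mu\nu}}\hat\Gamma$ both solve $f-f^+=T_\nu(mW)$, and they coincide. The ratio $T_\nu G/\hat\Gamma$ is symmetric, so $\Delta_\nu\ep_{\la\mu}$ is symmetric too. Section \ref{gaugesec} gives $\ep=\Delta_\la\Delta_\mu g$, with $g$ independent of $x$ and $s$.

Multiplying $\tau$ by $e^{-g}$ leaves $m,p,w$ unchanged and removes $\ep$. Thus $e^{-g}\tau$ satisfies (\ref{pot}), and Section \ref{tobil} applies. The condition on $g$ and the converse follow as before.

\begin{quote}
\textbf{(C)} \emph{A family $\tau(s,\bst)$ satisfies (\ref{Ds1}) and (\ref{Ds2}) if and only if $\tau=e^g\tau_0$, where $\tau_0$ is a tau function of the DKP hierarchy, and $g$ is independent of $s$ and satisfies (\ref{gauge}).}
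\end{quote}

\subsection{One differential Fay identity instead of two}

We now assume (\ref{D1}) for all $\la,\mu$, and drop (\ref{D2}) altogether. Take $\Gamma=G$, so that $N=\rd G-C$ is the error in (\ref{D2}). Put
\[
 \Omega=\psi^-_\nu(T_\nu G_{\la\mu}-\hat G_{\la\mu}),
\]
which is alternating in $\la,\mu,\nu$. Comparing (\ref{DMoutard}) with the $T_\nu$-shift of (\ref{D1}) gives
\begin{equation}
 m(\psi_\nu\Omega-\psi^-_\nu\Omega^+)=M .
 \label{Omega}
\end{equation}

Multiply this by $C_{\la\mu}$ and take the cyclic sum. The left hand side drops out, so $\cyc C_{\la\mu}M=0$. In terms of the symmetric series
\[
 r_{\la\mu}=\frac{N_{\la\mu}}{G_{\la\mu}},\qquad
 u_{\la\mu}=-\rd\log G_{\la\mu}=p_\la+p_\mu-v-\rd\log\Phi_{\la\mu},
\]
this reads
\begin{equation}
 \cyc u_{\la\mu}(r_{\mu\nu}-r_{\la\nu})=0 .
 \label{det}
\end{equation}

Explicitly, $r=-u+(w_\la-w_\mu)/((\la-\mu)\Phi)$. Both $u$ and the last quotient are equal to $\mu+p_\la-v+O(\mu^{-1})$. Hence $r_{\la\mu}=Z_\la\mu^{-1}+O(\mu^{-2})$, and $Z_\la=O(\la^{-1})$ by symmetry. The coefficient of $\nu^0$ in (\ref{det}) now gives
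\[
 r_{\la\mu}=-\frac{Z_\la-Z_\mu}{p_\la-p_\mu}.
\]
Therefore
\begin{equation}
 r_{\mu\nu}-r_{\la\nu}=(p_\la-p_\mu)Z[\la,\mu,\nu],
 \label{divided}
\end{equation}
where $Z[\la,\mu,\nu]$ is the second divided difference of $Z$ with respect to $p$. It is symmetric. Since $Z_\la=O(\la^{-1})$, it is nonzero unless $Z=0$.

\paragraph*{(i) A site where $N\ne0$.}
At such a value of $s$, (\ref{det}) and (\ref{divided}) give $\cyc(p_\la-p_\mu)u_{\la\mu}=0$. This is equivalent to
\[
 \cyc(p_\la-p_\mu)\chi_{\la\mu}=0,\qquad \chi=\rd\log(\Phi/K).
\]
By (\ref{D1}),
\begin{equation}
 \frac{K_{\la\mu}}{\Phi_{\la\mu}}=1-\frac1{\la^2\mu^2}\frac{T_\la T_\mu m^+}{m}.
 \label{ratio}
\end{equation}
Thus $\chi=O(\la^{-2}\mu^{-2})$, and the coefficient of $\nu^0$ in the cyclic sum shows that $\chi=0$. By (\ref{ratio}) this means $T_\la T_\mu v^+=v$. Hence $v^+=v$, and $v$ is independent of $\bst$.

\paragraph*{(ii) A site where $N=0$.}
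At such a site (\ref{Omega}) gives $w_\nu\Omega^+=\Omega$, and likewise $w_\la\Omega^+=\Omega$. Hence $\Omega=\Omega^+=0$.

At each neighbouring site, therefore, one of $\Omega$ and $\Omega^+$ vanishes. By (\ref{Omega}), either $M/\psi_\nu$ or $M/\psi^-_\nu$ is alternating there. On the other hand, (\ref{divided}) gives
\[
 M=\frac{G_{\la\mu}G_{\la\nu}G_{\mu\nu}Z[\la,\mu,\nu]}{m\psi_\la\psi_\mu}\,\frac{K_{\la\mu}}{\Phi_{\la\mu}} .
\]
If $Z\ne0$, then $K_{\la\mu}/\Phi_{\la\mu}$ or $K_{\la\mu}/(\Phi_{\la\mu}w_\nu)$ must be symmetric in $\la,\mu,\nu$. These series begin with $1-R\la^{-2}\mu^{-2}$ and $\nu^{-2}$, so neither is symmetric. Hence $N=0$ at the neighbouring sites as well.

\medskip
It follows that $N$ vanishes either at all sites or at none. In the first case Section \ref{tobil} applies, and in the second case (i) applies at every site.

\begin{quote}
\textbf{(D)} \emph{Let $\tau(s,\bst)$ satisfy the single identity (\ref{D1}). Unless $\rd_1\log(\tau(s,\bst)/\tau(s-1,\bst))$ is a constant independent of $s$ and $\bst$, $\tau$ is a tau function of the DKP hierarchy.}
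\end{quote}

The exceptional case does occur. Let $Q=2\sum_{k\ge1}kt_{2k}^2$, so that
\[
 D(\la)D(\mu)Q=-\log(1-\la^{-2}\mu^{-2}).
\]
Then $\tau(s,\bst)=e^Q$ satisfies (\ref{D1}). However, $U_\la=-\la^{-2}$ depends on $\la$, so (\ref{D2}) fails.

Moreover, (C) and (D) cannot be combined. Take $\tau=e^Q(1+y)$ with $y=\exp(s+\sum k_nt_n)$, $k_1=1$ and $k_2=0$. The equations (\ref{Ds1}) become
\[
 2\,\frac{\cosh k(\la)-\la^{-4}\cosh(k(\la)+1)}{1-\la^{-4}}=2+\sum_{n\ge1}k_n\la^{-n-1},
\]
which determines $k_3,k_4,\ldots$ recursively. For this solution $v$ is not constant. The coefficients of $U_\la$ are rational in $y$, and $U_\la=-\la^{-2}$ at $y=0$. So $U_\la$ again depends on $\la$, and it is unchanged by factors independent of $x$ and $s$. Thus (\ref{Ds1}) alone does not characterize the DKP hierarchy, even up to such factors.

\section{Concluding remarks}

The differential Fay identities were known to contain all auxiliary linear equations \cite{T}. Our case studies show that their restriction to the diagonal contains the same information, up to the gauge factor $e^g$. This factor multiplies the wave function by $e^{\Delta_\la g}$, which is independent of the spatial variables. For the KP hierarchy, the left hand side of (\ref{confluent}) is the product of the wave function and its dual. This one quadratic relation thus implies the whole linear problem for the renormalized wave function.

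In each case the proof compares a shift of the times with a Darboux or Moutard transformation. The discrepancy between them is constrained by the commutativity of three shifts. With one spatial variable this constraint has to be followed to two orders along the diagonal. With two spatial variables, as in the DKP hierarchy, the terms of lowest degree suffice.

We have not treated the Toda and two-component BKP hierarchies. They have mixed Fay identities, whose two parameters lie near different punctures and have no confluent limit. Nor have we treated DKP lattices on which some $\tau(s,\bst)$ vanish identically, such as the semi-infinite Pfaff lattice. It remains to find the analogues of (A)--(D) in these cases.

\end{document}
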